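\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_{LD}^{\epsilon,s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Straight Vortex Lines]{Straight Vortex Lines in Minimizers of the Lawrence-Doniach and Three-Dimensional Ginzburg-Landau Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lawrence-Doniach energy, Ginzburg-Landau energy, vortex line, mixed phase, magnetization}
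\subjclass[2020]{35Q56, 35J50, 82D55}

\begin{abstract}
We study minimizers of the Lawrence-Doniach energy in a cylinder $D=\Omega\times[0,L]$, with the induced field defined in all of $\R^3$. The applied field is perpendicular to the layers, its strength satisfies $|\ln\epsilon|^{C}\le h\le\epsilon^{-2}|\ln\epsilon|^{-C}$, and the interlayer distance is arbitrary. Our main result is that all but a vanishing fraction of the $h|\Omega|/2\pi$ vortices have degree one and run straight through the sample: from the bottom layer to the top one, each stays in a vertical tube that is thin compared with the distance to its neighbors. To prove this we show that the minimum energy, which has order $h\ln\frac1{\epsilon\sqrt h}$, equals a one-layer energy plus an explicit demagnetizing term, up to an error that tends to zero. The total Josephson energy also tends to zero. The same results hold for the three-dimensional Ginzburg-Landau energy, isotropic or not.
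\end{abstract}
\maketitle

\section{Introduction}

In the Lawrence-Doniach model a layered superconductor is a stack of planar Ginzburg-Landau superconductors, which interact through Josephson currents and through the magnetic field. A perpendicular field creates point vortices in each layer. According to the physical picture of the mixed phase, these carry one flux quantum each and are stacked into straight lines that cross the sample. The three-dimensional Ginzburg-Landau model is expected to behave in the same way. In this paper we prove this picture for a bounded sample.

In two dimensions the mixed phase is understood down to the scale of the distance between vortices. (See \cite{SS} and \cite{SS2}.) Much less is known in three dimensions. For the Ginzburg-Landau energy, individual lines have been described when their number is bounded (\cite{CJ}, \cite{RSS}). When there are many lines, the known results concern the energy to leading order and averaged densities (\cite{BJOS}, \cite{Ka}, \cite{FK}).

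For the Lawrence-Doniach energy with periodic boundary conditions, Alama, Bronsard and Sandier \cite{ABS} showed that all layers of a minimizer coincide. This symmetry is lost in a bounded sample, where the stray field varies with height. In that setting, fields of order $|\ln\epsilon|$ were treated in \cite{Pe} and \cite{CP} by means of a vortex density model. For $|\ln\epsilon|\ll h\ll\epsilon^{-2}$, Bauman and Peng \cite{BP} proved that the minimum energy is asymptotic to $M_\epsilon=\frac{|D|}{2}h\ln\frac1{\epsilon\sqrt h}$ as $\epsilon$ and the interlayer distance tend to zero. They also showed that the Josephson energy is $o(M_\epsilon)$ and that the vorticity, averaged over the layers, is asymptotically uniform. They posed the problem of determining the nature, location and number of the vortices. This is the problem we address.

Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain, and fix $L,\lambda>0$. The layers are $\Omega\times\{ns\}$ for $0\le n\le N$, where $N\ge1$ and $s=L/N$. We write points as $(x,z)\in\R^2\times\R$. We set $x^\perp=(-x_2,x_1)$ and $a(x)=x^\perp/2$, and regard planar fields also as horizontal fields in $\R^3$. For a complex function $u$ and a planar field $A$, let $\nabla_Au=\nabla u-iAu$ and
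\[
W(u)=\frac{(1-|u|^2)^2}{4\epsilon^2},\qquad e(u,A)=\frac12|\nabla_Au|^2+W(u),\qquad E(u,A;U)=\int_Ue(u,A)\,dx .
\]
We omit $U$ when $U=\Omega$. In the applied field $h\vec e_3$ the Lawrence-Doniach energy is
\begin{equation}\label{LD}
\begin{split}
\G(\{u_n\},\vec A)&=s\sum_{n=0}^NE(u_n,\hat A_n)+J+\frac12\int_{\R^3}|\nabla\times\vec A-h\vec e_3|^2,\\
J&=\frac1{2\lambda^2s}\sum_{n=0}^{N-1}\int_\Omega\Bigl|u_{n+1}-u_ne^{i\int_{ns}^{(n+1)s}A^3dz}\Bigr|^2dx .
\end{split}
\end{equation}
Here $u_n\in H^1(\Omega;\mathbb C)$, $\vec A\in H^1_{loc}(\R^3;\R^3)$, and $\hat A_n$ is the trace of $\hat A=(A^1,A^2)$ at height $ns$. The term $J$ is the Josephson energy. Minimizers exist \cite{CDG}. They satisfy $|u_n|\le1$ and can be put in the Coulomb gauge, in which $\vec A-ha$ is divergence free, lies in $L^6$, and has gradient in $L^2$ \cite{BK}. With $(u,v)=\Re(u\bar v)$, the current and the vorticity are
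\[
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\bigl(j(u,A)+A\bigr),\qquad\mu_n=\mu(u_n,\hat A_n).
\]

Two quantities enter our energy formula. The first is the minimum energy of a single layer in the slab $S=\R^2\times(-\frac s2,\frac s2)$:
\begin{equation}\label{Fs}
F_s=\min_{u,\vec P}\Bigl\{E\bigl(u,ha+\hat P(\cdot,0)\bigr)+\frac1{2s}\int_S|\nabla\times\vec P|^2\Bigr\}.
\end{equation}
Its analogue for $s=0$ is the minimum of the two-dimensional Ginzburg-Landau energy. The second is geometric. Let $K_s$ be the Fourier multiplier on $\R^2$ with symbol $\frac{|k|s/2}{\sinh(|k|s/2)}$. Put $z_-=-\frac s2$, $z_+=L+\frac s2$ and $\Sigma=\R^2\times(z_-,z_+)$. Let $\phi_s$ be the decaying solution of
\[
\Delta\phi_s=(K_s1_\Omega)(x)\bigl(\delta_{z_-}(z)-\delta_{z_+}(z)\bigr),\qquad\text{and set}\qquad \mathcal N_s=\int_{\R^3}|\nabla\phi_s|^2 .
\]
Thus $\mathcal N_0/|D|$ is the classical demagnetizing factor of $D=\Omega\times[0,L]$.

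In the following theorems $c>0$, $C_0$ and $m_0$ are universal constants. We assume that $\epsilon$ is small, depending only on $\Omega$, $L$ and $\lambda$, and that
\begin{equation}\label{H}
|\ln\epsilon|^{C_0}\le h\le\epsilon^{-2}|\ln\epsilon|^{-C_0}.
\end{equation}
No condition is imposed on $s$. We set
\[
\vt=\frac1h+\epsilon^2h,\qquad m=\frac12\ln\frac1{\epsilon\sqrt h}+m_0 ,
\]
so that $\vt\to0$ as $\epsilon\to0$. Our main results are as follows.

\begin{thm1}
The minimum Lawrence-Doniach energy satisfies
\[
\Bigl|\min\G-(L+s)F_s-\tfrac12m^2\mathcal N_s\Bigr|\le\vt^c .
\]
\end{thm1}
\noindent(See Theorems \ref{UB} and \ref{LB}.)

\begin{thm2}
Every minimizer of $\G$ satisfies
\[
J+\int_{\R^3\setminus\Sigma}|\nabla\times\vec A-h\vec e_3-m\nabla\phi_s|^2\le\vt^c .
\]
\end{thm2}
\noindent(See Section 6.)

The errors in these two theorems are absolute, whereas the corresponding errors in \cite{BP} are $o(M_\epsilon)$. This accuracy allows us to follow individual vortices through the sample.

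\begin{thm3}
For every minimizer of $\G$ there are points $p_1,\dots,p_d\in\Omega$, independent of the layer, with the following properties.
\begin{enumerate}
\item[(i)] $|p_i-p_k|\ge ch^{-1/2}$ for $i\ne k$. If $U=\Omega$, or if $U$ is a disc in $\Omega$, then
\[
\Bigl|\#\{i:p_i\in U\}-\frac{h|U|}{2\pi}\Bigr|\le|\ln\epsilon|^{C_0/4}\bigl(1+\sqrt h\operatorname{diam}U\bigr).
\]
\item[(ii)] For every $n$ and every Lipschitz function $\zeta$ vanishing on $\partial\Omega$,
\[
\Bigl|\langle\mu_n,\zeta\rangle-2\pi\sum_i\zeta(p_i)\Bigr|\le\vt^c\sqrt h\,\|\nabla\zeta\|_\infty .
\]
\item[(iii)] For all but at most $\vt^cd$ indices $i$ there is a radius $r_i\le\vt^ch^{-1/2}$ such that, for every $n=0,\dots,N$,
\[
|u_n|\ge\tfrac12\ \text{ on }\partial B(p_i,r_i)\qquad\text{and}\qquad\deg\bigl(u_n,\partial B(p_i,r_i)\bigr)=1 .
\]
\end{enumerate}
The $p_i$ are zeros of a planar function $v$ with $E(v,ha)\le\min E(\cdot,ha)+h^{4/5}$.
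\end{thm3}
\noindent(See Section 7.)

To interpret (ii), note that moving every vortex by one intervortex distance can change $\langle\mu_n,\zeta\rangle$ by an amount of order $\sqrt h\|\nabla\zeta\|_\infty$. Thus (ii) resolves the vorticity of every layer below that distance. By (iii), almost every $p_i$ is the axis of a thin vertical tube that confines a vortex of degree one over the whole height of the sample.

Our last result concerns the three-dimensional Ginzburg-Landau energy
\[
\mathcal G_{AGL}^{\epsilon,\lambda}(u,\vec A)=\int_0^LE\bigl(u(\cdot,z),\hat A(\cdot,z)\bigr)dz+J+\frac12\int_{\R^3}|\nabla\times\vec A-h\vec e_3|^2 ,
\]
where now $J=\frac1{2\lambda^2}\int_D|(\partial_z-iA^3)u|^2$. The isotropic model is the case $\lambda=1$.

\begin{thm4}
Theorems 1, 2 and 3 hold for $\mathcal G_{AGL}^{\epsilon,\lambda}$ with $s=0$. Statement (ii) holds at almost every height and (iii) at every height $z\in[0,L]$. In particular, each tube $B(p_i,r_i)\times[0,L]$ in (iii) contains a connected set of zeros of $u$ that joins the bottom of $D$ to the top.
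\end{thm4}
\noindent(See Section 8.)

We describe the idea of the proof. An exact identity turns \eqref{LD} into a sum of one-layer energies, each perturbed by the demagnetizing field at its own height. These perturbations have size $|\ln\epsilon|$ and could favor different vortex patterns at different heights. We show that they do not: up to $o(1)$, the one-layer minimum energy is an affine function of the perturbation. To control the second-order response we move the vortices by a flow that absorbs the change of field. To identify the first-order response we prove that the magnetization of every one-layer minimizer is weakly close to the constant $-m$. For this we insert a large number of flux quanta into a small disc and compute their cost in two ways.

Several tools are taken from earlier work. We use the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}, the splitting identity of Lassoued and Mironescu \cite{LM}, and Moser's flow \cite{Mo}. The planar separation argument in Section 3 is in the spirit of an argument of Lieb for point charges (see \cite{RNS}). The comparison of local energies with a bulk energy follows the approach of \cite{ACO}, \cite{RNS} and \cite{FK}. The leading behavior of the derivative of that bulk energy was found in \cite{CK}; we need it with a power rate.

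Some questions remain open. Condition \eqref{H} omits a logarithmic window at each end of the regime of \cite{BP}. Some restriction at the lower end is to be expected, since heuristically the stray field deflects the lines by $|\ln\epsilon|/h$, which exceeds $h^{-1/2}$ when $h\ll|\ln\epsilon|^2$. We do not describe the exceptional vortices in (iii), and our exponent $c$ is far from optimal. Finally, Theorem 3 reduces the arrangement of the lines to a planar problem of the kind studied in \cite{SS2}. Proofs that the triangular lattice is optimal for the planar Coulomb energy have recently been announced in \cite{OA} and \cite{MS}; we do not use them.

The paper is organized as follows. Section 2 collects three planar lemmas. Section 3 treats the planar problem in a constant field, and Section 4 treats the one-layer problem. The upper and lower bounds are proved in Sections 5 and 6. Theorem 3 is proved in Section 7 and Theorem 4 in Section 8.

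\section{Preliminaries}

Constants $C$ and $c$ may change from line to line and depend only on $\Omega$, $L$ and $\lambda$. All exponents are universal and independent of $C_0$. We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le C|\ln\epsilon|^{p}Y$ for a universal $p$. Since $\vt\le2|\ln\epsilon|^{-C_0}$, a bound $X\lesssim\vt^{c}$ implies $|X|\le\vt^{c/2}$ once $C_0$ is large. We put $\eta=\epsilon\sqrt h$, so that $\eta^2\le\vt$ and $h^{-1}\le\vt$. We often use the formula
\begin{equation}\label{shift}
E(u,A+\alpha;U)=E(u,A;U)-\int_Uj(u,A)\cdot\alpha+\frac12\int_U|u|^2|\alpha|^2 .
\end{equation}

Our first lemma joins two functions at a logarithmic cost.

\begin{lemma}\label{glue}
Let $u,v\in H^1(U;\mathbb C)$ satisfy $|u|,|v|\le1$, and let $A\in L^2(U)$. Let $0\le\chi\le1$ with $|\nabla\chi|\le1/\ell$, and put $T=\{0<\chi<1\}$. There is $w\in H^1(U;\mathbb C)$ with $|w|\le2$, equal to $u$ on $\{\chi=1\}$ and to $v$ on $\{\chi=0\}$, such that
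\[
E(w,A;T)\le C\ln(2+\ell/\epsilon)\bigl(E(u,A;T)+E(v,A;T)+\ell^{-2}|T|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\min(\frac14,\frac\epsilon\ell)$. Let $\theta$ be a Lipschitz function of $\min(|u|,|v|)$ with values in $[0,1]$, equal to $0$ below $\frac34$ and to $1$ above $\frac78$. For $\xi$ in the unit disc of $\mathbb C$ define
\[
Y=\chi u+(1-\chi)v+\xi\chi(1-\chi)v,\qquad
w=(1-\theta)Y+\theta\bigl(\chi|u|+(1-\chi)|v|\bigr)\frac{Y}{\max(|Y|,\kappa)} .
\]
Then $w$ has the required values outside $T$. By the diamagnetic inequality,
\begin{align*}
|\nabla_Aw|&\le C\bigl(|\nabla_Au|+|\nabla_Av|+\ell^{-1}\bigr)\Bigl(1+\frac{1_{\{\theta>0\}}}{\max(|Y|,\kappa)}\Bigr),\\
W(w)&\le C\bigl(W(u)+W(v)+\epsilon^{-2}1_{\{\theta>0,\,|Y|<\kappa\}}\bigr).
\end{align*}
Choose $\xi$ uniformly at random, and fix a point where $\theta>0$. If $\min(\chi,1-\chi)\le\frac18$ there, then $|Y|\ge\frac14$. Otherwise $Y$ is uniformly distributed in a disc of radius at least $c$. In both cases $\max(|Y|,\kappa)^{-2}$ has mean at most $C\ln(1/\kappa)$, and the event $|Y|<\kappa$ has probability at most $C\epsilon^2/\ell^2$. Hence the estimate holds on average, and so for some $\xi$.
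\end{proof}

The next two lemmas concern the functional
\begin{equation}\label{pen}
E(u,A;U)+\frac\Lambda2\int_U|u-f|^2,\qquad 0\le\Lambda\le h,\quad|f|\le1,
\end{equation}
on a bounded open set $U$. We say that $u$ is \emph{minimizing in} an open set $O\subset\R^2$ if $|u|\le1$ and no change of $u$ on a compact subset of $O$ lowers \eqref{pen}. The set $O$ may meet $\partial U$. We assume that $A=A_0+\beta$, where $\beta\in L^4(U)$ and $A_0$ is smooth on $\R^2$ with $|\curl A_0|\le2h$.

\begin{lemma}\label{local}
If $2\epsilon\le t\le h^{-1/2}$ and $u$ is minimizing in $B(x,2t)$, then
\[
E\bigl(u,A;U\cap B(x,t)\bigr)\le C\ln^3(t/\epsilon)\Bigl(1+\int_{U\cap B(x,2t)}|\beta|^2\Bigr).
\]
Consequently, if $u$ is minimizing in the $4h^{-1/2}$-neighborhood $Q'$ of a set $Q$, then
\begin{equation}\label{cover}
E(u,A;U\cap Q)\lesssim h|Q'|+\int_U|\beta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
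Let $\ell=\ln(t/\epsilon)$, and let $Y$ be the last factor in the first inequality. After a gauge change $|A_0|\le C/t$ in $B(x,2t)$, so the constant function $1$ has energy at most $CY$ there. For an integer $k\ge1$, let $E_i$ be the energy of $u$ in $U\cap B(x,t+\frac{it}{2k})$, for $0\le i\le k$. Testing the Euler-Lagrange equation with $\chi^2u$, for a cutoff $\chi$, gives $E_k\le Ce^{2\ell}$.

Replace $u$ by $1$ in the $i$th disc and apply Lemma \ref{glue} in the next annulus. The second term of \eqref{pen} changes by at most $C$. With $M=C\ell\ge2$, minimality gives $E_{i+1}\le M(E_{i+1}-E_i+k+Y)$, that is,
\[
E_i\le(1-M^{-1})E_{i+1}+k+Y .
\]
Hence $E_0\le e^{-k/M}E_k+M(k+Y)$, and we take $k=\lceil2M\ell\rceil$. A covering by discs of radius $h^{-1/2}$ gives \eqref{cover}.
\end{proof}

\begin{lemma}\label{split}
Let $u$ be minimizing in $O$. Let $w$ be Lipschitz, with $|w|\le1$ and with $w=1$ at the points of $U$ outside a compact subset of $O$. Then
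\[
\Bigl|\int_Uj(u,A)\cdot(iw,\nabla w)\Bigr|\le E(w,0;U)+C\Lambda|U\cap\{w\ne1\}| .
\]
\end{lemma}

\begin{proof}
Expand the energy of $uw$, and test the equation for $u$ with $(|w|^2-1)u$. As in \cite{LM}, this shows that $E(uw,A;U)-E(u,A;U)$ equals
\[
\int_U\frac{|u|^2}2|\nabla w|^2+|u|^4W(w)+j(u,A)\cdot(iw,\nabla w)+\frac\Lambda2(u-f,u)(1-|w|^2).
\]
Now compare $u$ with $uw$ and with $u\bar w$.
\end{proof}

\section{The planar problem}

In this section lengths are measured in units of $h^{-1/2}$. Thus $h=1$, $A=a$, and $\epsilon$ is replaced by $\eta$. Constants are universal, and $\lesssim$ refers to powers of $\ln(1/\eta)$. We write $\rho=|u|$, $j=j(u,a)$ and $V=j/\rho^2$, and we let $Z$ be the zero set of $u$.

We use the following theorem of Sandier \cite{Sa} and Mironescu \cite{Mi}. A solution of $-\Delta u=(1-|u|^2)u$ in $\R^2$ that minimizes the energy under compactly supported perturbations is either a constant of modulus one or, up to a translation and a constant phase, a radial vortex $f(r)e^{\pm i\theta}$. Here $f(0)=0$, $f'(0)>0$, and $f$ increases to $1$.

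\begin{proposition}\label{zeros}
There are $R_0,c_*,\eta_0>0$ with the following property. Let $\eta,\Lambda\le\eta_0$, and let $u$ be minimizing for \eqref{pen} in $B(x_0,R_0)\subset U$. Then the zeros of $u$ in $B(x_0,1)$ are nondegenerate, have degree one, and lie at distance at least $c_*$ from all other zeros. Moreover, in $B(x_0,R_0/2)$,
\begin{equation}\label{core}
|\nabla_au|\le\frac C\eta,\qquad\rho\ge c\min\Bigl(1,\frac{\dist(\cdot,Z)}\eta\Bigr),\qquad\rho\ge0.99\ \text{ where }\dist(\cdot,Z)\ge C\eta .
\end{equation}
\end{proposition}

\begin{proof}
We fix $R_0$ in Step 4 and then take $\eta_0$ small. The constants $C$ below do not depend on $R_0$.

\emph{Step 1.} Let $\eta\to0$ and blow up at scale $\eta$ around any points of $B(x_0,R_0-1)$. After a gauge change, elliptic estimates give subsequential convergence in $C^1_{loc}$ to an entire minimizer. The theorem quoted above then yields \eqref{core}. It also shows that the zeros are nondegenerate, of degree $\pm1$, and at mutual distances at least $\eta\,\omega(\eta)$, where $\omega(\eta)\to\infty$.

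Where $\rho\ge0.99$ we have $(1-\rho^2)|V|\le C\eta\,e(u,a)$. In general $|V|\le|\nabla_au|/\rho$. So the integral of $|V|$ over the $C\eta$-disc around a zero is at most $C\eta$, and that disc carries energy at least $c$. Hence for $Q\subset B(x_0,R_0/2)$, with $C\eta$-neighborhood $Q_\eta$,
\begin{equation}\label{tail}
\int_Q(1-\rho^2)|V|\le C\eta\,E(u,a;Q_\eta).
\end{equation}

\emph{Step 2.} The equation gives $|\dv j|\le\Lambda$. Therefore $j=-\nabla^\perp\psi+\nabla q$ with $|\nabla q|\le C\Lambda R_0$ and $|\nabla\psi|\le C/\eta$. We claim that
\begin{equation}\label{dipole}
|\psi(x)-\psi(y)|\le\ln\bigl(1+|x-y|/\eta\bigr)+C\qquad\text{for }x,y\in B(x_0,R_0/10).
\end{equation}
We may assume that $r=|x-y|\ge4\eta$. Let $w$ have modulus $\min(1,|\cdot-x|/\eta)\min(1,|\cdot-y|/\eta)$. Let its phase be $\arg(\cdot-x)-\arg(\cdot-y)$ in $B(x,2r)$. Outside that disc this phase is single valued, and we cut it off so that $w=1$ outside $B(x,3r)$. Then $E(w,0;\R^2)\le2\pi\ln(r/\eta)+C$. The function $\curl(iw,\nabla w)$ is bounded in $L^1$. It is supported in $B(x,\eta)$ and $B(y,\eta)$, where its integrals are $2\pi$ and $-2\pi$. Consequently
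\[
\int j\cdot(iw,\nabla w)=2\pi\bigl(\psi(x)-\psi(y)\bigr)+O(1),
\]
and \eqref{dipole} follows from Lemma \ref{split}.

\emph{Step 3.} Let $p\in Z\cap B(x_0,R_0/20)$. Let $\bar\psi(t)$ be the mean of $\psi$ on $\partial B(p,t)$, and let $d(t)$ be the sum of the degrees of the zeros in $B(p,t)$. On this circle the circulation of $j$ is $-2\pi t\bar\psi'(t)$, and that of $V$ is $2\pi d(t)-\pi t^2$. By \eqref{tail} and Lemma \ref{local}, a dyadic decomposition gives, for $r\le R_0/20$,
\[
\int_{B(p,r)\setminus B(p,\eta)}\frac{|V-j|}{|x-p|}\le C\sum_{k\ge0}2^{-k}(k+1)^3+C(R_0)\,\eta\ln^3\frac1\eta\le C .
\]
Therefore
\begin{equation}\label{mean}
\psi(p)-\bar\psi(r)=\int_\eta^r\frac{d(t)}t\,dt-\frac{r^2}4+O(1)\qquad\text{for }\eta\le r\le R_0/20 .
\end{equation}

\emph{Step 4.} Suppose that $B(x_0,2)$ contains a zero $p'$ of degree $-1$. If $B(p',r)$ contains no positive zero, then \eqref{mean} and \eqref{dipole} give $r^2\le C$. So there is a positive zero $p$ within a universal distance $r_0\ge1$ of $p'$. We fix $R_0=1000r_0$.

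Put $\ell=|p-p'|$. If $B(p,0.9\ell)$ contains a negative zero, or $B(p',0.9\ell)$ contains a positive one, we pass to this closer pair. The process ends after finitely many steps, at a pair in $B(x_0,20r_0)$. For that pair set
\[
g=\psi-\psi(p)+\ln(\ell/\eta),\qquad g'=\psi(p')-\psi+\ln(\ell/\eta).
\]
On $B(p,0.9\ell)$ we have $g\ge-C$ by \eqref{dipole}, and the mean of $g$ is at most $C$ by \eqref{mean}. So the mean of $|g|$ there is at most $C$. The same holds for $g'$ on $B(p',0.9\ell)$. The two discs overlap in a set of area at least $c\ell^2$. Hence the constant $g+g'$ is at most $C$, that is,
\[
\psi(p)-\psi(p')\ge2\ln(\ell/\eta)-C .
\]
With \eqref{dipole} this gives $\ell\le C\eta$, which contradicts Step 1.

Thus all zeros in $B(x_0,2)$ have degree one. For $p\in Z\cap B(x_0,1)$, formulas \eqref{mean} with $r=1$ and \eqref{dipole} now give $\sum_{p'\in Z\setminus\{p\}}\ln_+(1/|p-p'|)\le C$. This proves the separation.
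\end{proof}

Let $\mathcal E(R,\eta)$ be the minimum of $E(\cdot,a;B(0,R))$ with no boundary condition.

\begin{proposition}\label{bulk}
There are a function $\gamma$ and constants $\theta>0$ and $m_0$ such that, for $\eta$ small, $R\ge2$ and $\eta/2\le\eta'\le2\eta$,
\begin{gather}
\mathcal E(R,\eta)=\pi R^2\gamma(\eta)+O^*(R),\label{thermo}\\
\gamma(\eta')-\gamma(\eta)=-\bigl(\tfrac12+O(\eta^\theta)\bigr)\ln\frac{\eta'}\eta,\qquad
\gamma(\eta)=\tfrac12\ln\frac1\eta+\tfrac14+m_0+O(\eta^\theta).\label{gamma}
\end{gather}
\end{proposition}

\begin{proof}
Let $d$ be a large integer and $\ell=\sqrt{2\pi d}$. Let $\gamma_d(\eta)$ be the minimum energy per unit area among functions with
\[
u(x+\ell e_1)=e^{i\ell x_2/2}u(x),\qquad u(x+\ell e_2)=e^{-i\ell x_1/2}u(x),
\]
and let $u$ be a minimizer. It is minimizing in every disc of diameter less than $\ell$. Inside $B(x,R)$, replace $u$ by a magnetic translate of a minimizer for $\mathcal E(R,\eta)$, using Lemma \ref{glue} in an annulus of width one. By \eqref{cover},
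\[
0\le E(u,a;B(x,R))-\mathcal E(R,\eta)\lesssim R\qquad\text{if }4R<\ell .
\]
Averaging in $x$ gives $\mathcal E(R,\eta)-\pi R^2\gamma_d(\eta)=O^*(R)$. Hence $\gamma_d$ has a limit $\gamma$ as $d\to\infty$, and \eqref{thermo} holds.

The function $\gamma_d$ is concave in $\eta^{-2}$. Where it is differentiable, $-\frac12\eta\gamma_d'(\eta)$ is the mean of $W(u)$. We show that this mean is $\frac14+O(\eta^\theta)$, uniformly in $d$. Integration in $\eta$ then gives both statements in \eqref{gamma}. By Proposition \ref{zeros}, a period cell contains exactly $d$ zeros. Let $r$ be a small power of $\eta$, to be chosen below.

Suppose that $\dist(x,Z)\ge r$. In $B(x,r/2)$ we have $u=\rho e^{i\varphi}$, $\rho\ge0.99$, $V=\nabla\varphi-a$ and $\dv(\rho^2V)=0$. By Meyers' theorem \cite{Me}, gradients of solutions of uniformly elliptic equations in divergence form satisfy an interior $L^2$ to $L^q$ estimate for some $q\in(2,4]$. With Lemma \ref{local} this gives $\|V\|_{L^q(B(x,r/4))}\lesssim1/r$. Also $\|1-\rho\|_{L^b(B(x,1))}\lesssim\eta^{2/b}$ for $b\ge2$. Multiply the equation
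\[
-\Delta\rho+\rho|V|^2=\eta^{-2}\rho(1-\rho^2)
\]
by $\chi^2(1-\rho)$, where $\chi$ is a cutoff. H\"older's inequality then gives, for some $\kappa>0$,
\begin{equation}\label{away}
\int_{B(x,r/8)}|\nabla\rho|^2+W(u)+(1-\rho)|V|^2\lesssim\eta^\kappa r^{-2}.
\end{equation}
So the mean of $W(u)1_{\{\dist(\cdot,Z)\ge r\}}$ is $O^*(\eta^\kappa r^{-4})$.

Now place a zero at the origin, and let $B=B(0,c_*/2)$. In $B$ the field $Y=V-x^\perp/|x|^2+x^\perp/2$ satisfies $\curl Y=0$ and $\dv Y=\dv((1-\rho^2)V)$. By \eqref{core} and H\"older's inequality, $\|(1-\rho^2)V\|_{L^{3/2}(B)}\lesssim\eta^{1/3}$ and $\|Y\|_{L^{3/2}(B)}\lesssim1$. The Calder\'on-Zygmund inequality gives $Y=Y_1+Y_2$, where $\|Y_1\|_{L^{3/2}}\lesssim\eta^{1/3}$ and $Y_2$ is harmonic. In particular $|Y_2|\lesssim1$ in $\frac12B$. On the annulus $\mathcal A=\{r<|x|<2r\}$ we also have $\|Y_1\|_{L^q}\lesssim1/r$. Interpolating, and decreasing $\kappa$ if necessary, we get
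\begin{equation}\label{near}
\bigl\|V-x^\perp/|x|^2\bigr\|_{L^2(\mathcal A)}\lesssim r+\eta^\kappa/r .
\end{equation}
The stress tensor $T=(\nabla_au\otimes\nabla_au)-e(u,a)I$ satisfies $|\dv T|\le|j|$. Test it with $\chi(|x|)x$, where $\chi=1$ on $[0,r]$, $\chi=0$ on $[2r,\infty)$ and $|\chi'|\le2/r$. With $\nu=x/|x|$ we obtain
\[
2\int\chi W(u)=\int|x|\chi'\Bigl(\tfrac12|\nu\cdot\nabla_au|^2-\tfrac12|\nu^\perp\cdot\nabla_au|^2-W(u)\Bigr)+O^*(r^2).
\]
By \eqref{away} and \eqref{near}, the right side is $\pi+O^*(r+\eta^\kappa r^{-4})$. The zeros have density $1/2\pi$, so the choice $r=\eta^{\kappa/5}$ completes the proof.
\end{proof}

This defines the constant $m_0$ of the introduction. We now return to the original units. For $h/2\le h'\le2h$ and $R\ge4h^{-1/2}$, Proposition \ref{bulk} gives
\begin{gather}
\min E(\cdot,h'a;B(x,R))=\pi R^2h'\gamma(\epsilon\sqrt{h'})+O^*(R\sqrt h),\label{disc}\\
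h'\gamma(\epsilon\sqrt{h'})-h\gamma(\epsilon\sqrt h)=(h'-h)\Bigl(m+O\bigl(\eta^\theta+|h'-h|/h\bigr)\Bigr).\label{slope}
\end{gather}

\section{Estimates for one layer}

Let $\alpha$ be a smooth field on $\R^2$. For $u\in H^1(\Omega;\mathbb C)$ and $\vec P\in H^1_{loc}(\overline S;\R^3)$, put $\beta=\hat P(\cdot,0)$, $\vec b=\nabla\times\vec P$, and
\[
F_\alpha(u,\vec P)=E(u,ha+\alpha+\beta)+\frac1{2s}\int_S|\vec b|^2,\qquad\F(\alpha)=\min F_\alpha .
\]
The minimum is attained by the direct method, as for \eqref{LD}. Minimizers satisfy $|u|\le1$, and $\F(0)=F_s$. The current $j$ of a minimizer, extended by zero, is divergence free in $\R^2$. Hence $j=-\nabla^\perp\psi$, where $\psi\in H^1(\R^2)$ vanishes outside $\Omega$, and
\[
\int_\Omega j\cdot\xi=\int_\Omega\psi\curl\xi\qquad\text{for all }\xi\in H^1_{loc}(\R^2;\R^2).
\]
The function $\psi$ is the magnetization of the layer. We write $\widetilde g$ for the Fourier transform of $g$ in $x$.

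\begin{lemma}\label{apriori}
Let $|\curl\alpha|\le h$, and let $(u,\vec P)$ minimize $F_\alpha$. After a gauge change, $\vec P$ is horizontal and even in $z$, $b^3(\cdot,\pm\frac s2)=K_s\psi$, and
\[
\F(\alpha)\lesssim h,\qquad\|\psi\|_{L^2}\lesssim1,\qquad\|\beta\|_{L^2(\Omega)}\lesssim1,\qquad\frac1s\int_S|\vec b|^2\lesssim\sqrt h .
\]
These bounds remain true if $\frac1{2s}$ is replaced by $\frac1{4s}$ in $F_\alpha$.
\end{lemma}

\begin{proof}
Taking $\vec P=0$ and applying \eqref{cover} to a minimizer of $E(\cdot,ha+\alpha)$ gives $\F(\alpha)\lesssim h$. Thus $\|\nabla\psi\|_{L^2}\lesssim\sqrt h$. Apply Lemma \ref{split} with $w(x)=(x-y)/\max(|x-y|,\epsilon)$, for which $\curl(iw,\nabla w)=2\epsilon^{-2}1_{B(y,\epsilon)}$. It shows that the mean of $\psi$ on any disc of radius $\epsilon$ is $O(|\ln\epsilon|)$. Hence $\|\psi\|_{L^2}\le C|\ln\epsilon|+\epsilon\|\nabla\psi\|_{L^2}\lesssim1$.

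The equation for $\vec P$ states that $\frac1s\int_S\vec b\cdot\nabla\times\vec Q=\int_\Omega j\cdot\hat Q(\cdot,0)$ for all admissible $\vec Q$. It determines $\vec b$ uniquely. A solution is $\vec P=\nabla^\perp\Delta_x^{-1}b^3$, where
\[
\widetilde{b^3}(k,z)=\frac{|k|s}2\,\frac{\cosh\bigl(|k|(s/2-|z|)\bigr)}{\sinh(|k|s/2)}\,\widetilde\psi(k).
\]
At $z=0$ the multiplier is at most $1+|k|s/2$. So $|\widetilde\beta|\le(|k|^{-1}+s/2)|\widetilde\psi|$, and splitting at $|k|=1$ gives $\|\beta\|_{L^2(\Omega)}\le C\|\psi\|_{L^2}$. Finally,
\[
\frac1s\int_S|\vec b|^2=\int\psi\,b^3(\cdot,0)\le\|\psi\|_{L^2}^2+\frac s2\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}\lesssim\sqrt h .
\]
The change of coefficient only doubles $\vec b$.
\end{proof}

We always use this gauge for minimizers of $F_\alpha$. Then \eqref{cover} applies to them with $\int_\Omega|\beta|^2\lesssim1$.

We next adapt a minimizer of $F_{\alpha_0}$ to a perturbed field. Let $\alpha(x,z)$ be a smooth horizontal field on $\overline S$. We abbreviate $F_{\alpha_0+\alpha(\cdot,0)}$ to $F_{\alpha_0+\alpha}$. With derivatives taken in $(x,z)$, set
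\[
[\alpha]=\sup|\alpha|+\sum_{k=1}^3h^{-2(k-1)/5}\sup|\nabla^k\alpha|,\qquad\Omega_k=\{x\in\Omega:\dist(x,\partial\Omega)<kh^{-1/2}\}.
\]
Fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\Omega\setminus\Omega_1$, with $|\nabla^k\chi|\le Ch^{k/2}$ for $k\le2$. Assume that $[\alpha_0],[\alpha]\le h^{3/5}$. For $|\tau|\le1$ put
\[
A_\tau=ha+\alpha_0+\tau\alpha,\qquad X_\tau=\frac{\chi\,\alpha^\perp}{\curl A_\tau}.
\]
Let $\Phi_\tau$ be the flow of $X_\tau$, with $\Phi_0$ the identity. It preserves each set $\Omega\times\{z\}$. We identify potentials with one-forms. Since $(\curl A_\tau)X_\tau^\perp=-\chi\alpha$, Cartan's formula gives
\begin{equation}\label{cartan}
\Phi_\tau^*A_\tau=A_0+dg_\tau+\omega_\tau,\qquad
\omega_\tau=\int_0^\tau\Phi_\sigma^*\bigl((1-\chi)\alpha-\sigma(X_\sigma\cdot\partial_z\alpha)\,dz\bigr)\,d\sigma ,
\end{equation}
where $g_\tau=\int_0^\tau(X_\sigma\cdot A_\sigma)\circ\Phi_\sigma\,d\sigma$. We define
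\begin{equation}\label{moved}
u^\tau=(e^{ig_\tau}u)\circ\Phi_\tau^{-1}\ \text{ on }\{z=0\},\qquad\vec P^\tau=(\Phi_\tau^{-1})^*\vec P .
\end{equation}

\begin{lemma}\label{transport}
Let $(u,\vec P)$ minimize $F_{\alpha_0}$. Assume that $[\alpha_0],[\alpha]\le h^{3/5}$ and that $t_0:=\sup_{x\in\Omega_3}|\alpha|\le\sqrt h/8$. Then
\[
F_{\alpha_0+\alpha}(u^1,\vec P^1)=\F(\alpha_0)-\int_\Omega\psi\curl\alpha(\cdot,0)+O^*\bigl(h^{-3/5}[\alpha]^2+h^{-1/2}t_0^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $G(\tau)=F_{\alpha_0+\tau\alpha}(u^\tau,\vec P^\tau)$ and $A=A_0+\beta$. Let $M_\tau=D\Phi_\tau$, and let $\hat M_\tau$ be its horizontal block. By \eqref{cartan} and a change of variables,
\[
G(\tau)=\int_\Omega\Bigl(\frac12\bigl|(\nabla_Au-i\hat\omega_\tau u)\hat M_\tau^{-1}\bigr|^2+W(u)\Bigr)\det M_\tau+\frac1{2s}\int_S\frac{|M_\tau\vec b|^2}{\det M_\tau},
\]
where the first integrand is evaluated at $z=0$. Thus $G$ is smooth.

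The current of $(u^\tau,\vec P^\tau)$ tends to $j$ in $L^2$ as $\tau\to0$. So \eqref{shift} and minimality give
\[
G(\tau)=F_{\alpha_0}(u^\tau,\vec P^\tau)-\tau\int j\cdot\alpha+o(\tau)\ge G(0)-\tau\int j\cdot\alpha+o(\tau).
\]
This holds for both signs of $\tau$, and hence $G'(0)=-\int\psi\curl\alpha(\cdot,0)$.

It remains to bound $G''$. Put $T=[\alpha]$ and $t=\max(t_0,Th^{-1/2})\le\sqrt h/8$. The function $f=\curl A_\tau$ satisfies $h/2\le f\le2h$, $|\nabla f|\le Ch$ and $|\nabla^2f|\le Ch^{7/5}$. Over $\Omega\setminus\Omega_1$ we therefore have
\[
|X|+|\nabla X|\le CT/h,\qquad|\nabla^2X|\le CTh^{-3/5},\qquad|\nabla\partial_\tau X|\le CT^2h^{-8/5}.
\]
Over $\Omega_3$ we have
\[
|X|\le2t/h,\qquad|\nabla X|\le Cth^{-1/2},\qquad|\nabla^2X|\le Ct,\qquad|\nabla\partial_\tau X|\le Ct^2/h .
\]
Trajectories that start in $\Omega_2$ stay in $\Omega_3$, and the others never meet $\Omega_1$. It follows that $M_\tau$ and $M_\tau^{-1}$ are bounded, and that
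\begin{gather*}
|\partial_\tau M|^2+|\partial_\tau^2M|\le CT^2h^{-8/5}+Ct^2h^{-1}1_{\Omega_2},\\
|\hat\omega|+|\partial_\tau\hat\omega|\le Ct1_{\Omega_2},\qquad|\partial_\tau^2\hat\omega|\le Ct^2h^{-1/2}1_{\Omega_2}.
\end{gather*}
Consequently
\[
|G''|\le CT^2h^{-8/5}\F(\alpha_0)+Ct^2\int_{\Omega_2}\Bigl(1+\frac{e(u,A)}h\Bigr)+\frac{Ct^2}{hs}\int_S|\vec b|^2 .
\]
By Lemma \ref{apriori} and \eqref{cover}, this is $O^*(T^2h^{-3/5}+t^2h^{-1/2})$, which gives the claim.
\end{proof}

The following proposition is the main step in the proof of Theorem 1.

\begin{proposition}\label{magnet}
There is $c_1\in(0,\frac1{100})$ such that, if $[\alpha_0]\le h^{1/40}$, the magnetization of every minimizer of $F_{\alpha_0}$ satisfies
\[
\Bigl|\int_\Omega(\psi+m)g\Bigr|\lesssim\vt^{c_1}\|g\|_{C^1(\R^2)}\qquad\text{for all }g\in C^1(\R^2).
\]
\end{proposition}

\begin{proof}
Let $R=h^{-1/40}$. Fix $x_0\in\Omega$ with $\dist(x_0,\partial\Omega)\ge R^{1/8}$, and write $B_r=B(x_0,r)$. Let $t\in2\pi\mathbb Z$, of either sign, satisfy $\sqrt{hR}\le|t|\le2\sqrt{hR}$. Set
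\[
\alpha^\sharp=\frac t{2\pi}\,\frac{(x-x_0)^\perp}{\max(|x-x_0|,R)^2},
\]
and let $\alpha$ be its convolution with a radial mollifier of radius $h^{-2/5}$. Then $\curl\alpha=t\zeta(\cdot-x_0)$, where $\zeta$ is a radial probability density supported in $B(0,2R)$. The field $\alpha^\sharp$ has Lipschitz constant $C|t|R^{-2}$ and is harmonic off $\partial B_R$. So $\alpha=\alpha^\sharp$ except within distance $h^{-2/5}$ of $\partial B_R$, and
\[
[\alpha]\le C|t|R^{-2},\qquad\sup_{\Omega_3}|\alpha|\le C|t|R^{-1/8},\qquad\|\alpha-\alpha^\sharp\|_{L^2}^2\le Ct^2R^{-3}h^{-6/5}\le1 .
\]
Lemma \ref{transport} applies. Since $h^{-3/5}t^2R^{-4}\le4R\sqrt h$, it gives
\begin{equation}\label{way1}
\F(\alpha_0+\alpha)\le\F(\alpha_0)-t\,(\zeta*\psi)(x_0)+O^*(R^{3/4}\sqrt h).
\end{equation}

For a bound in the other direction, let $(u',\vec P')$ minimize $F_{\alpha_0+\alpha}$, and put $A'=ha+\alpha_0+\beta'$. Each of the fields $\alpha_0$, $\beta'$ and $\alpha-\alpha^\sharp$ is $O^*(1)$ in $L^2(B_{2R})$, and $E(u',A'+\alpha;B_{2R})\lesssim hR^2$ by \eqref{cover}. By \eqref{shift}, adding or removing these fields on a subset of $B_{2R}$ changes the energy of $u'$ by $O^*(R\sqrt h)$. In $B_R$ the field $ha+\alpha^\sharp$ has constant curl $h'=h+t/(\pi R^2)$. Hence, by \eqref{disc},
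\[
E(u',A'+\alpha;B_R)\ge\pi R^2h'\gamma(\epsilon\sqrt{h'})-O^*(R\sqrt h).
\]
Outside $B_R$ the field $\alpha^\sharp$ is a pure gauge, because $t\in2\pi\mathbb Z$. So $u''=u'e^{-it\arg(x-x_0)/2\pi}$ is single valued there, and
\[
E(u'',A';\Omega\setminus B_R)=E(u',A'+\alpha;\Omega\setminus B_R)+O^*(R\sqrt h).
\]
Let $v$ minimize $E(\cdot,ha;B_{R+h^{-1/2}})$. As above, replacing $ha$ by $A'$ changes its energy on any subset by $O^*(R\sqrt h)$. Join $v$ to $u''$ across $B_{R+h^{-1/2}}\setminus B_R$ by Lemma \ref{glue}. By \eqref{cover} this costs $O^*(R\sqrt h)$. The resulting function, together with $\vec P'$, is a competitor for $F_{\alpha_0}$. Using \eqref{disc} for $v$, and then \eqref{slope}, we get
\begin{equation}\label{way2}
\begin{split}
\F(\alpha_0)&\le\F(\alpha_0+\alpha)-\pi R^2\bigl(h'\gamma(\epsilon\sqrt{h'})-h\gamma(\epsilon\sqrt h)\bigr)+O^*(R\sqrt h)\\
&=\F(\alpha_0+\alpha)-tm+O^*\bigl(|t|\eta^\theta+R\sqrt h\bigr).
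\end{split}
\end{equation}
Add \eqref{way1} and \eqref{way2}, divide by $|t|$, and use both signs of $t$. This gives
\[
|(\zeta*\psi)(x_0)+m|\lesssim R^{1/4}+\eta^\theta .
\]

Now let $\psi_1=\psi+m1_\Omega$, so that $\|\psi_1\|_{L^2}\lesssim1$. Replacing $\psi_1$ by $\zeta*\psi_1$ changes $\int\psi_1g$ by $O^*(R)\|g\|_{C^1}$. The points within distance $R^{1/8}$ of $\partial\Omega$ contribute $O^*(R^{1/16})\|g\|_\infty$ to $\int(\zeta*\psi_1)g$, by the Cauchy-Schwarz inequality. At all other points $\zeta*\psi_1$ either vanishes or has just been estimated.
\end{proof}

\begin{corollary}\label{affine}
Let $\|\alpha\|_{C^3(\overline S)}\le T\le h^{1/40}$. Let $(u^1,\vec P^1)$ be obtained by \eqref{moved} from a minimizer of $F_0$. Then both $F_\alpha(u^1,\vec P^1)$ and $\F(\alpha(\cdot,0))$ equal
\[
F_s+m\int_\Omega\curl\alpha(\cdot,0)+O^*(T\vt^{c_1}).
\]
\end{corollary}

\begin{proof}
Lemma \ref{transport} and Proposition \ref{magnet}, with $\alpha_0=0$, give the first statement and the upper bound in the second. For the lower bound, apply them with $\alpha_0=\alpha(\cdot,0)$ and the perturbation $-\alpha_0$.
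\end{proof}

\section{Upper bound}

We begin with an identity that is used for both bounds. Put
\[
c_2=c_1/8,\qquad k_0=\vt^{-c_2},\qquad\|g\|_{-1/2}^2=(2\pi)^{-2}\int|\widetilde g|^2|k|^{-1}dk .
\]
Let $\sigma$ be the part of $-mK_s1_\Omega$ with frequencies $|k|\le k_0$. Let $\phi$ be the decaying solution of $\Delta\phi=\sigma(\delta_{z_+}-\delta_{z_-})$, that is,
\[
\widetilde\phi(k,z)=-\frac{\widetilde\sigma(k)}{2|k|}\bigl(e^{-|k||z-z_+|}-e^{-|k||z-z_-|}\bigr).
\]
Then $\int|\nabla\phi|^2=(2\pi)^{-2}\int|\widetilde\sigma|^2(1-e^{-|k|(L+s)})|k|^{-1}dk$. The same formula holds for $m\phi_s$, without the frequency cutoff. Hence
\begin{equation}\label{cutoff}
\int_{\R^3}|\nabla\phi-m\nabla\phi_s|^2=m^2\mathcal N_s-\int_{\R^3}|\nabla\phi|^2\lesssim k_0^{-1}.
\end{equation}
Since $\phi$ is harmonic in $\Sigma$, the horizontal field $\vec C=\nabla^\perp\Delta_x^{-1}\partial_z\phi$ satisfies $\nabla\times\vec C=\nabla\phi$ there. Its Fourier representation gives $T:=\|\vec C\|_{C^3(\overline\Sigma)}\lesssim k_0^4$. In particular $T\le h^{1/40}$ and $T\vt^{c_1}\lesssim\vt^{c_2}$.

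Let $\alpha_n(x,z)=\hat C(x,ns+z)$ on $\overline S$. A geometric sum gives
\[
s\sum_{n=0}^Ne^{-|k||ns-z_\pm|}=\frac{|k|s/2}{\sinh(|k|s/2)}\,\frac{1-e^{-|k|(L+s)}}{|k|}.
\]
By Plancherel's theorem we obtain
\begin{equation}\label{sum}
s\sum_{n=0}^Nm\int_\Omega\curl\alpha_n(\cdot,0)=s\sum_{n=0}^Nm\int_\Omega\partial_z\phi(\cdot,ns)=\int_{\R^3}|\nabla\phi|^2 .
\end{equation}

For any configuration of finite energy, let $\vec P_n(x,z)=(\vec A-ha-\vec C)(x,ns+z)$ on $S$. The field $\nabla\times\vec A-h\vec e_3$ is divergence free, and so it is orthogonal to $\nabla\phi$ in $L^2(\R^3)$. Therefore
\begin{equation}\label{identity}
\G=s\sum_{n=0}^NF_{\alpha_n}(u_n,\vec P_n)+J+\frac12\int_{\R^3\setminus\Sigma}|\nabla\times\vec A-h\vec e_3-\nabla\phi|^2-\frac12\int_{\R^3}|\nabla\phi|^2 .
\end{equation}

\begin{theorem}\label{UB}
$\min\G\le(L+s)F_s+\frac12m^2\mathcal N_s+O^*(\vt^{c_2})$.
\end{theorem}

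\begin{proof}
Let $(u,\vec P)$ minimize $F_0$. Since $\vec P$ is even in $z$, its $s$-periodic extension belongs to $H^1_{loc}(\overline\Sigma)$. We denote it again by $\vec P$. Perform the construction \eqref{cartan} on all of $\overline\Sigma$, with $\alpha_0=0$ and $\alpha=\hat C$. Write $\Phi$, $g$ and $\omega$ for the result at $\tau=1$, and define
\[
u_n=(e^{ig}u)\circ\Phi^{-1}\ \text{ at height }ns,\qquad\vec A=ha+\vec C+(\Phi^{-1})^*\vec P\ \text{ in }\Sigma .
\]
Each pair $(u_n,\vec P_n)$ is then of the form \eqref{moved}. By Corollary \ref{affine} and \eqref{sum},
\begin{equation}\label{ub1}
s\sum_nF_{\alpha_n}(u_n,\vec P_n)=(L+s)F_s+\int_{\R^3}|\nabla\phi|^2+O^*(\vt^{c_2}).
\end{equation}

Next we estimate $J$. Fix $x$ and let $\Gamma(z)=\Phi^{-1}(x,z)$. Since $|\partial_zX_\tau|\le CT/h$, the curves $\Gamma$ and $\Phi_\tau\circ\Gamma$ have horizontal speed at most $CT/h$. So $|\omega(\Gamma')|\le CT^2/h$. By \eqref{cartan}, the integral of $A^3$ along a vertical segment above $x$ equals the integral of $ha+\vec P+dg+\omega$ along the corresponding arc of $\Gamma$. The term $dg$ cancels the factors $e^{ig}$ in $u_n$ and $u_{n+1}$. Comparing the remainder with parallel transport for the planar potential $ha+\beta$, we find for almost every $x$ that
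\[
\Bigl|u_{n+1}-u_ne^{i\int_{ns}^{(n+1)s}A^3dz}\Bigr|\le\frac{CT}h\int_{ns}^{(n+1)s}\Bigl(\bigl(|\nabla_{ha+\beta}u|+|\vec P-\beta|\bigr)(\Gamma(z))+T\Bigr)dz .
\]
By Lemma \ref{apriori}, $\|\vec P(\cdot,z)-\beta\|_{L^2}^2\le s\int_S|\vec b|^2\lesssim\sqrt h$. Hence
\begin{equation}\label{ub2}
J\lesssim T^2h^{-2}(h+T^2)\lesssim\vt^{c_2}.
\end{equation}

It remains to define the field outside $\Sigma$. On the plane $z=z_\pm$, the third component of $\nabla\times((\Phi^{-1})^*\vec P)$ is the push-forward $\sigma_\pm$ of the density $K_s\psi$ under $\Phi(\cdot,z_\pm)$. Let $q_\pm=\sigma_\pm-\sigma$. Then $\|q_\pm\|_{L^2}\lesssim1$. The map $\Phi$ is the identity outside $\Omega$ and moves points by at most $CT/h$. Together with Proposition \ref{magnet}, applied to $e^{-ik\cdot x}$, this gives
\[
|\widetilde q_\pm(k)|\lesssim(1+|k|)\vt^{c_1}\qquad\text{for }|k|\le k_0 .
\]
Thus $\|q_\pm\|_{-1/2}^2\lesssim k_0^3\vt^{2c_1}+k_0^{-1}\lesssim\vt^{c_2}$.

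In each component of $\R^3\setminus\overline\Sigma$, let $\vec b_\pm$ be the decaying harmonic gradient whose third component on $z=z_\pm$ is $q_\pm$. Its squared $L^2$ norm is $\|q_\pm\|_{-1/2}^2$. Consider the field equal to $\nabla\times\vec A-h\vec e_3$ in $\Sigma$ and to $\nabla\phi+\vec b_\pm$ outside. Its normal component is continuous across both planes, so it is a divergence free field in $L^2(\R^3)$. It therefore has a potential in $H^1_{loc}(\R^3)$, which differs from $\vec A-ha$ in $\Sigma$ by a gradient. After the corresponding gauge change we have an admissible configuration, for which the exterior integral in \eqref{identity} is $O^*(\vt^{c_2})$. The theorem now follows from \eqref{identity}, \eqref{ub1}, \eqref{ub2} and \eqref{cutoff}.
\end{proof}

\section{Lower bound}

\begin{theorem}\label{LB}
Every configuration of finite energy satisfies
\[
\G\ge(L+s)F_s+\frac12m^2\mathcal N_s+J+\frac14\int_{\R^3\setminus\Sigma}|\nabla\times\vec A-h\vec e_3-m\nabla\phi_s|^2-O^*(\vt^{c_2}).
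\]
\end{theorem}

\begin{proof}
In \eqref{identity}, bound $F_{\alpha_n}(u_n,\vec P_n)$ from below by $\F(\alpha_n(\cdot,0))$. Then apply Corollary \ref{affine}, \eqref{sum} and \eqref{cutoff}.
\end{proof}

Theorems \ref{UB} and \ref{LB} together prove Theorems 1 and 2. In particular, minimizers satisfy $J\lesssim\vt^{c_2}$. We also need a rough bound on the induced field inside $\Sigma$. Let $E_0=\min E(\cdot,ha)$, and recall that $E_0\lesssim h$.

\begin{lemma}\label{field}
A minimizer satisfies $\G\le(L+s)E_0$ and $\int_{\R^3}|\nabla\times\vec A-h\vec e_3|^2\lesssim\sqrt h$.
\end{lemma}

\begin{proof}
For the first bound, take $\vec A=ha$ and the same minimizer of $E(\cdot,ha)$ in every layer. For the second, consider $F_0$ with $\frac1{4s}$ in place of $\frac1{2s}$. By Lemma \ref{apriori} and \eqref{shift}, its minimizer satisfies
\[
E(u,ha+\beta)\ge E(u,ha)-O^*(\sqrt h)\ge E_0-O^*(\sqrt h).
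\]
Applying this lower bound in each slab gives
\[
\G\ge(L+s)E_0-O^*(\sqrt h)+\frac14\int_{\R^3}|\nabla\times\vec A-h\vec e_3|^2 .\qedhere
\]
\end{proof}

\section{Vortex lines}

In this section $(\{u_n\},\vec A)$ is a minimizer. We first choose a gauge and prove a continuity estimate that is uniform in $s$.

\begin{lemma}\label{holder}
There is a gauge in which $A^3=0$ and $\|\hat A_n-ha\|_{L^4(\Omega)}\lesssim h^{1/4}$ for all $n$. If $\dist(x,\partial\Omega)\ge2\epsilon$ and $|x-y|\le\epsilon$, then for all $n$
\[
\bigl||u_n(x)|-|u_n(y)|\bigr|\le C\bigl(|x-y|/\epsilon\bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Start in the Coulomb gauge. By Lemma \ref{field} and the trace theorem, $\|\hat A_n-ha\|_{L^4(\Omega)}\lesssim h^{1/4}$. The function $-\Delta A^3$ is the Josephson current, which is supported in $D$ and has $L^2$ norm at most $CJ^{1/2}$. So $A^3$ is bounded in $H^2$ on a ball containing $D$. Change gauge by $\int_0^zA^3$. The new $A^3$ vanishes, and the $L^4$ bound is preserved. In terms of the old $A^3$, the new potential satisfies
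\[
\dv\hat A_n=-\partial_zA^3(\cdot,ns)-\int_0^{ns}\Delta_xA^3\,dz ,
\]
which is bounded in $L^2(\Omega)$.

Now rescale $B(x,2\epsilon)$ to $B(0,2)$. Remove the constant $ha(x)$ by a gauge change that is the same in all layers. The rescaled potentials $\mathcal A_n$ satisfy
\[
\|\mathcal A_n\|_{L^4}+\|\dv\mathcal A_n\|_{L^2}\lesssim\eta^2+\eta^{1/2}+\epsilon ,
\]
so these norms are at most $1$. The equations for the rescaled $u_n$ are
\[
-\Delta u_n+\epsilon^2\lambda^{-2}(\mathcal Lu)_n=(1-|u_n|^2-|\mathcal A_n|^2+i\dv\mathcal A_n)u_n-2i\dv(\mathcal A_nu_n),
\]
where $(\mathcal Lu)_n=s^{-2}\sum_{|k-n|=1}(u_n-u_k)$ and $k$ ranges over $\{0,\dots,N\}$. Let $w_n=\chi u_n$, where $\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Then
\[
(1-\Delta+\epsilon^2\lambda^{-2}\mathcal L)w=f+\dv g,\qquad\sup_n\bigl(\|f_n\|_{L^2}+\|g_n\|_{L^4}\bigr)\le C .
\]
The matrices $q_t=e^{-t\epsilon^2\lambda^{-2}\mathcal L}$ are nonnegative with row sums one, and
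\[
w_n=\int_0^\infty e^{-t}\sum_kq_t(n,k)\,e^{t\Delta}(f_k+\dv g_k)\,dt .
\]
The $C^{1/4}$ seminorms of $e^{t\Delta}f_k$ and $e^{t\Delta}\dv g_k$ are at most $Ct^{-5/8}$ and $Ct^{-7/8}$. Both bounds are integrable against $e^{-t}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We work in the gauge of Lemma \ref{holder}.

\emph{Step 1: the points.} By Lemma \ref{field}, some layer $n_*$ satisfies $E(u_{n_*},\hat A_{n_*})\le E_0$. Write $u_*=u_{n_*}$. By \eqref{shift} and Lemma \ref{holder}, $E(u_*,ha)\le E_0+O^*(h^{3/4})$. Let $v$ minimize
\[
E(v,ha)+\tfrac12h^{7/8}\int_\Omega|v-u_*|^2 .
\]
Then $|v|\le1$, and comparison with $u_*$ gives
\begin{equation}\label{v}
E(v,ha)\le E_0+O^*(h^{3/4}),\qquad\int_\Omega|v-u_*|^2\lesssim h^{-1/8}.
\end{equation}
In the units of Section 3 we have $\Lambda=h^{-1/8}$. So Proposition \ref{zeros} applies to $v$ around every point of $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>R_0h^{-1/2}\}$. Let $p_1,\dots,p_d$ be the zeros of $v$ in $\Omega'$. They are $c_*h^{-1/2}$-separated. The field $V=j(v,ha)/|v|^2$ satisfies
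\begin{equation}\label{curlV}
\curl V=2\pi\sum_i\delta_{p_i}-h,\qquad\mu(v,ha)=2\pi\sum_i\delta_{p_i}-\curl\bigl((1-|v|^2)V\bigr)\qquad\text{in }\Omega'.
\end{equation}
By \eqref{tail} and \eqref{cover}, $\int_{\Omega'}(1-|v|^2)|V|\lesssim\eta\sqrt h$. For the same reasons, the integral of $|V|$ over the part of $\Omega'$ in any disc of radius $h^{-1/2}$ is $O^*(h^{-1/2})$.

Let $U$ be as in (i). Test the first equation in \eqref{curlV} with a cutoff that is supported in $U\cap\Omega'$, has gradient at most $C\sqrt h$, and equals $1$ on $U$ except within $Ch^{-1/2}$ of $\partial U$. That boundary zone is covered by $C(1+\sqrt h\operatorname{diam}U)$ discs of radius $h^{-1/2}$, each containing at most $C$ of the points. This proves (i).

\emph{Step 2: the vorticity.} For any two pairs $(u,A)$ and $(u',A')$, a direct calculation gives
\begin{equation}\label{mu}
\mu(u',A')-\mu(u,A)=\curl\Bigl[\bigl(i(u'-u),\nabla_{A'}u'+\nabla_Au\bigr)+\bigl(1-(u,u')\bigr)(A'-A)\Bigr].
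\end{equation}
For $0\le n<N$ put
\[
D_n=|u_{n+1}-u_n|,\qquad H_n=|\hat A_{n+1}-\hat A_n|,\qquad Q_n=2-|u_n|^2-|u_{n+1}|^2 .
\]
Then $0\le1-(u_n,u_{n+1})\le D_n+Q_n$. Since $A^3=0$, we also have $H_n\le\int_{ns}^{(n+1)s}|\nabla\times\vec A-h\vec e_3|\,dz$. Define
\begin{align*}
\Theta_1&=\sum_nD_n\bigl(|\nabla_{\hat A_n}u_n|+|\nabla_{\hat A_{n+1}}u_{n+1}|+H_n\bigr)+\sum_nQ_nH_n,\\
\Theta_2&=\epsilon^{-1}\sum_nD_nQ_n .
\end{align*}
By the Cauchy-Schwarz inequality and Lemma \ref{field},
\begin{equation}\label{Theta}
\int_\Omega(\Theta_1+\Theta_2)\lesssim J^{1/2}\sqrt h+\eta h^{1/4}\lesssim\vt^{c_3}\sqrt h,\qquad c_3=c_2/2 .
\end{equation}

Let $\zeta$ be as in (ii), with $\|\nabla\zeta\|_\infty\le1$. Summing \eqref{mu} over the layers between $n$ and $n_*$ gives $|\langle\mu_n-\mu_{n_*},\zeta\rangle|\le\int\Theta_1$. By \eqref{mu}, \eqref{v} and Lemma \ref{holder},
\[
|\langle\mu_{n_*}-\mu(v,ha),\zeta\rangle|\lesssim h^{-1/16}\sqrt h+h^{1/4}.
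\]
Finally, write $\zeta=\zeta_1+\zeta_2$ with $|\nabla\zeta_1|+|\nabla\zeta_2|\le C$. Here $\zeta_1$ is supported in $\Omega'$, and $\zeta_2$ is supported within $Ch^{-1/2}$ of $\partial\Omega$ and is bounded by $Ch^{-1/2}$. By \eqref{curlV}, the pairing of $\mu(v,ha)-2\pi\sum\delta_{p_i}$ with $\zeta_1$ is $O^*(\eta\sqrt h)$. By \eqref{cover} and the separation of the points, its pairing with $\zeta_2$ is $O^*(1)$. This proves (ii).

\emph{Step 3: the tubes.} Let $r=\vt^{c_3/2}h^{-1/2}$, so that $\epsilon\ll r\ll h^{-1/2}$. The annuli $\{r<|x-p_i|<2r\}$ are disjoint. On them $|v|\ge0.99$, and $v$ has degree one on each concentric circle. Put
\[
\Theta=\Theta_1+\Theta_2+\bigl|\nabla|u_*-v|^2\bigr|+r^{-1}|u_*-v|^2 .
\]
Since $|\nabla|u_*-v|^2|\le2|u_*-v||\nabla_{ha}(u_*-v)|$, estimates \eqref{v} and \eqref{Theta} give $\int_\Omega\Theta\lesssim\vt^{c_3}\sqrt h$.

Fix a small constant $c_4>0$. Call $i$ good if $\int_{\partial B(p_i,t)}\Theta\le c_4$ for a set of $t\in(r,2r)$ of positive measure. Each of the other annuli carries $\int\Theta\ge c_4r$, so there are $O^*(\vt^{c_3/2}h)$ of them. For a good $i$, choose such a circle $\Gamma=\partial B(p_i,r_i)$ on which all the functions involved have their usual Sobolev traces.

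The last two terms of $\Theta$ give $|u_*-v|\le0.09$ on $\Gamma$ if $c_4$ is small. Hence $|u_*|\ge0.9$ on $\Gamma$, and $u_*$ has degree one there.

Suppose that $|u_n|<\frac12$ at a point of $\Gamma$ for some $n$. By Lemma \ref{holder}, $|u_n|\le\frac23$ on an arc of length $c\epsilon$. At every point of this arc, summing over the layers between $n$ and $n_*$ gives
\[
\epsilon\,\Theta_2\ge\int_{2/3}^{0.9}(1-y^2)\,dy .
\]
This contradicts $\int_\Gamma\Theta\le c_4$ if $c_4$ is small. So $|u_n|\ge\frac12$ on $\Gamma$ for all $n$.

The map $w=u_{n+1}\bar u_n/|u_{n+1}u_n|$ therefore sends $\Gamma$ to the unit circle. Its tangential derivative $w'$ satisfies $|w-1||w'|\le C\Theta_1$. If $u_n$ and $u_{n+1}$ had different degrees on $\Gamma$, then $w$ would be onto, and so $\int_\Gamma|w-1||w'|\ge8$. This is impossible for small $c_4$. Thus every $u_n$ has degree one on $\Gamma$, which proves (iii).
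\end{proof}

\section{Comparison with the Ginzburg-Landau model}

\begin{proof}[Proof of Theorem 4]
Sections 2 and 3 do not involve $s$. We list the changes in the remaining sections.

In Section 4 take
\[
F_\alpha(u,\beta)=E(u,ha+\alpha+\beta)+\frac12\int_{\R^2}(\curl\beta)^2 .
\]
A minimizer satisfies $\curl\beta=\psi$, so Lemma \ref{apriori} holds with $K_0$ the identity. In Lemma \ref{transport} the flow is planar, and the magnetic term of $G(\tau)$ is $\frac12\int\psi^2/\det M_\tau$. The estimates there, and the proofs of Proposition \ref{magnet} and Corollary \ref{affine}, are unchanged.

In Sections 5 and 6, replace $s\sum_n$ by $\int_0^Ldz$. Formula \eqref{sum} remains true. With $\vec P=\vec A-ha-\vec C$, the right side of \eqref{identity} acquires one more term, namely half the squared $L^2(\Sigma)$ norm of the horizontal part of $\nabla\times\vec P$. This term is nonnegative, so the lower bound is unaffected. For the upper bound take
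\[
(e^{ig}u)\circ\Phi^{-1}\quad\text{and}\quad\vec A=ha+\vec C+(\Phi^{-1})^*\beta .
\]
The new term is then at most $CT^2h^{-2}\|\psi\|_{L^2}^2$. The vertical covariant derivative of the order parameter is bounded by $CTh^{-1}(|\nabla_{ha+\beta}u|\circ\Phi^{-1}+T)$, which gives \eqref{ub2}. The exterior field is built as before. This proves Theorems 1 and 2 and Lemma \ref{field} for $s=0$.

By elliptic regularity, a minimizer $u$ is continuous on $\Omega\times[0,L]$ in the Coulomb gauge, and hence also after the gauge change of Lemma \ref{holder}. In that lemma $\mathcal L$ becomes $-\partial_z^2$ on $[0,L]$ with Neumann conditions. Its heat kernel is again nonnegative with mass one, so the same proof applies.

In the proof of Theorem 3, choose a height $z_*$ at which the planar energy is at most $E_0$; such heights have positive measure. Identity \eqref{mu}, for neighboring layers, is replaced by
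\[
\partial_z\mu=\curl\bigl[2(i\partial_zu,\nabla_{\hat A}u)+(1-|u|^2)\partial_z\hat A\bigr].
\]
Accordingly we take
\begin{align*}
\Theta_1&=\int_0^L\bigl(2|\partial_zu||\nabla_{\hat A}u|+(1-|u|^2)|\partial_z\hat A|\bigr)\,dz,\\
\Theta_2&=\epsilon^{-1}\int_0^L|\partial_zu|(1-|u|^2)\,dz .
\end{align*}
These satisfy \eqref{Theta}, and Steps 1 and 2 give (i) and (ii). Step 3 gives $|u|\ge\frac12$ on $\Gamma\times[0,L]$, with degree one at height $z_*$. By continuity the degree is one at every height.

Finally, we apply the Leray-Schauder continuation principle. It states that a homotopy of maps from a disc to $\R^2$, with no zeros on the boundary and with nonzero degree, has a connected set of zeros meeting both ends of the homotopy. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} S. Alama, L. Bronsard and E. Sandier, \emph{On the Lawrence-Doniach model of superconductivity: magnetic fields parallel to the axes}, J. Eur. Math. Soc. \textbf{14} (2012), 1825--1857.

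\bibitem{ACO} G. Alberti, R. Choksi and F. Otto, \emph{Uniform energy distribution for an isoperimetric problem with long-range interactions}, J. Amer. Math. Soc. \textbf{22} (2009), 569--605.

\bibitem{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi and H. M. Soner, \emph{Convergence of Ginzburg-Landau functionals in three-dimensional superconductivity}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 699--752.

\bibitem{BK} P. Bauman and Y. Ko, \emph{Analysis of solutions to the Lawrence-Doniach system for layered superconductors}, SIAM J. Math. Anal. \textbf{37} (2005), 914--940.

\bibitem{BP} P. Bauman and G. Peng, \emph{Analysis of minimizers of the Lawrence-Doniach energy for superconductors in applied fields}, arXiv:1404.2008.

\bibitem{CDG} S. J. Chapman, Q. Du and M. D. Gunzburger, \emph{On the Lawrence-Doniach and anisotropic Ginzburg-Landau models for layered superconductors}, SIAM J. Appl. Math. \textbf{55} (1995), 156--174.

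\bibitem{CJ} A. Contreras and R. L. Jerrard, \emph{Nearly parallel vortex filaments in the 3D Ginzburg-Landau equations}, arXiv:1606.00732.

\bibitem{CP} A. Contreras and G. Peng, \emph{First critical field of highly anisotropic three-dimensional superconductors via a vortex density model}, arXiv:1901.01809.

\bibitem{CK} M. Correggi and A. Kachmar, \emph{Existence of bulk vortices in superconductors with strong magnetic fields}, arXiv:2508.11299.

\bibitem{FK} S. Fournais and A. Kachmar, \emph{The ground state energy of the three dimensional Ginzburg-Landau functional. Part I: Bulk regime}, arXiv:1109.1287.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

\bibitem{Ka} A. Kachmar, \emph{The ground state energy of the three-dimensional Ginzburg-Landau model in the mixed phase}, J. Funct. Anal. \textbf{261} (2011), 3328--3344.

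\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg-Landau type energy with discontinuous constraint}, J. Anal. Math. \textbf{77} (1999), 1--26.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem{Mi} P. Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 593--598.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{MS} C. B. Muratov and T. M. Simon, \emph{Rigidity of the Abrikosov lattice}, arXiv:2612.10083.

\bibitem{OA} OpenAI, \emph{Triangular minimality for planar Coulomb renormalized energy}, preprint (2026), github.com/openai/math.

\bibitem{Pe} G. Peng, \emph{Convergence of the Lawrence-Doniach energy for layered superconductors with magnetic fields near $H_{c_1}$}, SIAM J. Math. Anal. \textbf{49} (2017), 1225--1266.

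\bibitem{RSS} C. Rom\'an, E. Sandier and S. Serfaty, \emph{Vortex lines interaction in the three-dimensional magnetic Ginzburg-Landau model}, arXiv:2510.14910.

\bibitem{RNS} S. Rota Nodari and S. Serfaty, \emph{Renormalized energy equidistribution and local charge balance in 2D Coulomb systems}, Int. Math. Res. Not. (2015), 3035--3093.

\bibitem{Sa} E. Sandier, \emph{Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 349--358.

\bibitem{SS} E. Sandier and S. Serfaty, \emph{Vortices in the Magnetic Ginzburg-Landau Model}, Birkh\"auser, Boston, 2007.

\bibitem{SS2} E. Sandier and S. Serfaty, \emph{From the Ginzburg-Landau model to vortex lattice problems}, Comm. Math. Phys. \textbf{313} (2012), 635--743.

\end{thebibliography}
\end{document}
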